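# Learning Monotone Mean-Field Games with Unknown Dynamics at the Single-Agent Rate

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how the number of episodes needed to learn a Nash Equilibrium (NE) of a monotone Mean-Field Game (MFG) depends on the accuracy and on the numbers of states and actions. The transitions and rewards are unknown, the game is unregularized, and no contraction or reachability condition is imposed. We have three results. First, we propose a policy mirror descent algorithm with repeatedly re-centered penalties, which halves its distance to an equilibrium of a slightly perturbed game at a constant cost per halving. Second, we combine it with an exploration scheme and obtain an $\varepsilon$-NE from $\tilde O(H^5SA/\varepsilon^2)$ episodes, where $S$, $A$ and $H$ are the number of states, the number of actions and the horizon. The Lipschitz constant $L$ of the rewards enters only through logarithms. Third, we show that $\Omega\big((H^3SA+\log(1+L/\varepsilon))/\varepsilon^2\big)$ episodes are necessary. Hence, up to logarithms and a factor $H^2$, a monotone MFG is as easy to learn as a single Markov decision process. The guarantee extends to games with finitely many players and to linear features.

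## 1 Introduction

MFGs model many interacting agents through one representative agent and the distribution of the population (Huang et al., 2006; Lasry and Lions, 2007). Computing an NE is PPAD-hard in general (Yardim et al., 2024), so efficient learning needs structure. One common condition is that the best-response map is a contraction, which typically requires strong regularization. The other is the Lasry–Lions *monotonicity* condition. It expresses aversion to crowding and allows interactions of any strength.

The sample complexity of monotone MFGs has remained open. A Markov Decision Process (MDP) is a monotone MFG, so at least order $SA/\varepsilon^2$ episodes are needed. The guarantees for the unregularized game that we know of are far larger. Yardim and He (2024) obtain $\tilde O(\varepsilon^{-6})$, and the regret bound of Hu and Zhang (2024) corresponds to $\tilde O(\varepsilon^{-12})$ episodes.

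In this paper, we ask whether the single-agent rate is attainable. In each episode the learner chooses the policy of the population and observes one noisy trajectory of a probe agent. At the end, the learner must output one policy that is nearly a best response to the distribution it generates.

There is an *optimization* difficulty and a *statistical* one. For optimization, low regret does not suffice, since averaging policies changes the population and hence the rewards. A fixed regularizer of size $\varepsilon$ restores convergence, but noise then leaves an error of order $1/(\varepsilon\sqrt T)$ after $T$ steps. Reducing this error to $\varepsilon/L$ takes $L^2\varepsilon^{-4}$ steps. On the statistical side, the set of attainable distributions is unknown. Learning it uniformly well would cost an extra factor of $S$ and a polynomial factor in $L$.

Our inner loop draws on the method of Zhang et al. (2023a) for contractive regularized graphon games. They take one regularized mirror descent step of *constant* size per evaluation, and they let the target of these steps move on a slower scale. Progress is measured by a divergence weighted by the state distribution of the target. We use similar steps and a similar divergence, but the slow variable differs. In their work it is an averaged population. In ours it is the center of the regularizer.

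**Main Contributions.** Table 1 lists the results.

- We propose Re-Anchored Policy Mirror Descent (RA-PMD). Its penalty has a small slope everywhere and a large curvature near an anchor policy. We prove that each stage halves the error at a cost that does not depend on the error. The algorithm never estimates the population or the transition kernel.
- We construct the required action-value estimates from trajectories, matching the penalty at each state to how often that state can be visited. This gives $\tilde O(H^5SA/\varepsilon^2)$ episodes. To our knowledge, it is the first $\varepsilon^{-2}$ guarantee for the full class of monotone MFGs, and the first that is linear in $SA$ or polylogarithmic in $L$.
- We prove that the dependence on $S$, $A$ and $\varepsilon$ is optimal up to logarithms, and that some dependence on $L$ is unavoidable. We do not close the gap between $H^3$ and $H^5$.

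**Table 1: Summary of the results**

| Result | Description |
|---|---|
| Theorem 1 | Convergence of RA-PMD given an action-value oracle |
| Theorem 2 | An oracle built from trajectories |
| Proposition 3 | An oracle built from $q$ linear features |
| Corollary 4 | $\tilde O(H^5SA/\varepsilon^2)$ episodes in the mean-field game |
| Corollary 5 | The same bound in the $N$-player game |
| Corollary 6 | $\tilde O(H^5q/\varepsilon^2)$ rollouts, independently of $S$ |
| Theorem 7 | Lower bound |

**Paper Outline.** Section 2 reviews earlier work and Section 3 defines the model. Section 4 analyzes RA-PMD with an oracle, Section 5 constructs oracles, and Section 6 combines the two. Section 7 gives the lower bound and Section 8 concludes. All proofs are in the appendix.

## 2 Related Work

For monotone MFGs with a known model, Perrin et al. (2020) and Pérolat et al. (2022) analyzed fictitious play and mirror descent in continuous time. More recent schemes are due to Isobe et al. (2024), Aydın et al. (2026) and Bayraktar et al. (2026). Guo and Laurière (2026) survey the area.

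With sampled data, Zhang et al. (2023b) and Dong et al. (2024) give rates for the equilibrium of an entropy-regularized monotone game. Inequality (7) below adapts the monotonicity argument of Zhang et al. (2023b) to our penalty. For the unregularized $N$-player game, Hu and Zhang (2024) prove regret $\tilde O(M^{11/12}+N^{-1/6}M)$ over $M$ episodes. Yardim and He (2024) prove their $\tilde O(\varepsilon^{-6})$ bound for approximately symmetric games. These two works also treat regret and asymmetry, which we do not. Huang et al. (2024) obtain an $\varepsilon^{-2}$ rate without monotonicity, given a model class that contains the truth. Their bound scales with the complexity of that class, and their method is not computationally efficient. We use no model class.

Several of our tools come from elsewhere. Adding regularizers centered at successive approximate solutions is the recursive regularization of Allen-Zhu (2018). Chen and Luo (2024) extended it to stochastic minimax problems, and Diakonikolas and Guzmán (2024) used regularization to make gradients small in general norms. Those methods use norms on a known domain, whereas our domain is unknown and our penalty acts state by state. The penalty is the hyperbolic entropy of Ghai et al. (2020), and regularized policy mirror descent follows Lan (2023). Our exploration phase is a variant of the reward-free use of Q-learning (Jin et al., 2018) by Zhang, Ma and Singla (2020).

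**Notations.** We write $[H]=\{1,\dots,H\}$, and $\Delta(\mathcal X)$ is the set of distributions on $\mathcal X$. The vector $e_a$ is the point mass at $a$, and $\langle\cdot,\cdot\rangle$ sums over all indices. The letter $C$ denotes universal constants. Throughout, $\varepsilon,\delta\in(0,1]$, and $\tilde O$ hides powers of $\log(HSA(1+L)/(\varepsilon\delta))$.

## 3 Preliminaries

An MFG has a set $\mathcal S$ of $S$ states, a set $\mathcal A$ of $A\ge2$ actions, a horizon $H$, an initial distribution $\mu_1$ and transition kernels $P_h(\cdot\mid s,a)$. As is usual for monotone games, the kernels do not depend on the population. Let $\mathcal Z=[H]\times\mathcal S$. For $z=(h,s)$ we write $(PV)(z,a)=\sum_{s'}P_h(s'\mid s,a)V(h+1,s')$, with $V(H+1,\cdot)=0$.

A policy $\pi$ assigns $\pi_z\in\Delta(\mathcal A)$ to each $z$. Its *flow* $d^\pi(z,a)$ is the probability of being in state $s$ and taking action $a$ at step $h$. We write $d^\pi(z)=\sum_ad^\pi(z,a)$, and $d_h^\pi\in\Delta(\mathcal S\times\mathcal A)$ is the slice at step $h$. For an array $f(z,a)$, $Q^\pi_f$ is the action-value function of $\pi$ in the MDP with reward $f$.

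When the population has flow $d$, the mean reward is $r(d)(z,a)=r_h(s,a,d_h)\in[0,1]$. The *exploitability* of $\pi$ is
$$\mathcal E(\pi)=\max_{\pi'}\big\langle r(d^\pi),\,d^{\pi'}-d^\pi\big\rangle ,$$
and $\pi$ is an $\varepsilon$-NE if $\mathcal E(\pi)\le\varepsilon$.

**Assumption 1 (Monotonicity).** For all flows $d,d'$, we have $\langle r(d)-r(d'),d-d'\rangle\le0$.

**Assumption 2 (Lipschitzness).** For a known $L\ge0$, we have $|r_h(s,a,m)-r_h(s,a,m')|\le L\|m-m'\|_1$ for all $h,s,a$ and all $m,m'\in\Delta(\mathcal S\times\mathcal A)$.

Games with finitely many agent types, such as block graphon games, are covered by including the type in the state.

### 3.1 Overview of Feedback Models

In each episode the learner chooses a population policy $\pi$ and controls one probe agent. It observes the states of the probe and its random rewards, which lie in $[0,1]$. We consider three models.

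- **Mean-field feedback.** The probe starts from $\mu_1$. Its reward at step $h$ has conditional mean $r_h(s_h,a_h,d^\pi_h)$.
- **$N$-player feedback.** The probe is one of $N\ge2$ agents, and the others follow $\pi$ independently. The conditional mean is $r_h(s_h,a_h,\hat d_h)$, where $\hat d_h$ is the empirical distribution of the $N$ state-action pairs.
- **Linear features with resets.** Rewards are as under mean-field feedback, and the probe can be started at any $(h,s,a)$. Known features $\phi(s,a)$ span $\mathbb R^q$. All the maps $(s,a)\mapsto r_h(s,a,d_h^\pi)$ and $(s,a)\mapsto P_h(s'\mid s,a)$ are linear in $\phi$.

## 4 Learning Algorithm for Monotone MFGs

### 4.1 Design of the RA-PMD Algorithm

For $\beta>0$, the hyperbolic entropy is
$$\psi(x)=x\operatorname{arsinh}(x/\beta)-\sqrt{x^2+\beta^2}+\beta .$$
For $x,y\in\mathbb R^A$, let $\Psi(x)=\sum_a\psi(x_a)$ and $B(y,x)=\Psi(y)-\Psi(x)-\langle\nabla\Psi(x),y-x\rangle$.

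On $[-1,1]$ the slope of $\psi$ is at most $\ell=\operatorname{arsinh}(1/\beta)$, while its curvature at $x$ is about $1/(|x|+\beta)$. We apply $\Psi$ to the difference between a policy and an anchor. A small multiple of this penalty always has a small effect on values. Yet it stabilizes the equilibrium more and more strongly as the anchor improves.

The size of the penalty may vary with the state. A *weight system* consists of a set $F\subseteq\mathcal Z$ of frozen pairs, a floor $u_0\in(0,1]$ and a function $u$. We require $u(z)\in[u_0,1]$ for $z\notin F$ and $u(z)=H$ for $z\in F$. Let $\Pi_F$ be the set of policies that are uniform on $F$. The *price* of the weight system is $\mathsf U(u)=\mathbb E_{s\sim\mu_1}U(1,s)$, where
$$U(z)=\min\Big\{H,\ u(z)+\max_a(PU)(z,a)\Big\}.\tag{1}$$

The algorithm accesses the game through the following oracle, which we construct in Section 5.

**Assumption 3 (Oracle).** There are known constants $v\ge1$ and $w\in(0,1]$, a constant $b\ge0$, and fixed, possibly unknown numbers $\omega(z)\in(0,1]$ with $\omega(z)u(z)^2\ge w$ for $z\notin F$. Given a policy $\pi$ and an array $c$ with $\|c\|_\infty\le1$, the oracle returns a random array $g$. Conditionally on the past, for all $z\notin F$ and all $a$,
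$$\Big|\frac{\mathbb E\,g(z,a)}{\omega(z)}-Q^\pi_{r(d^\pi)-c}(z,a)\Big|\le b,\qquad \mathbb E\,g(z,a)^2\le v\,\omega(z),\qquad|g(z,a)|\le v .$$

One may think of $\omega(z)$ as the probability that a call samples $z$. We set
$$\beta=\frac{\delta\varepsilon u_0}{6AH^2(2L+1)},\qquad K=\Big\lceil\log_2\frac1\beta\Big\rceil,\qquad\lambda=\frac1{4K\ell},\qquad\theta=\frac1{50\ell},$$
$$\eta(z)=\frac{\theta^2\lambda u(z)}v,\qquad T=\Big\lceil\frac v{\theta^4\lambda^2w}\Big\rceil .$$
Note that $\ell\ge1$ and $K\le2\ell$.

> **Algorithm 1 (RA-PMD).** Let the first anchor $\pi^1$ be the uniform policy. For $k=1,\dots,K$:
>
> 1. Define $R^k_z(p)=\lambda u(z)\sum_{j=1}^k\Psi(p-\pi^j_z)$ for $z\notin F$, and $R^k_z=0$ for $z\in F$. Set $\pi_1=\pi^k$.
> 2. For $t=1,\dots,T$, call the oracle with the policy $\pi_t$ and the array
> $$c_t(z,a)=R_z^k(\pi_{t,z})+\big\langle\nabla R^k_z(\pi_{t,z}),\,e_a-\pi_{t,z}\big\rangle ,$$
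> and receive $g_t$. Keep the policy uniform on $F$. For $z\notin F$, set
> $$\pi_{t+1,z}=\arg\max_{p\in\Delta(\mathcal A)}\ \eta(z)\langle g_t(z,\cdot),p\rangle-B\big(p-\pi^k_z,\ \pi_{t,z}-\pi_z^k\big).$$
> 3. Set the next anchor to $\pi^{k+1}=\frac1T\sum_{t=1}^T\pi_t$.
>
> Output $\hat\pi=\pi^{K+1}$.

The maximization in Line 2 is separable apart from the simplex constraint, so it reduces to a search for one Lagrange multiplier.

### 4.2 Convergence Analysis of RA-PMD

**Theorem 1.** *Suppose that Assumptions 1–3 hold with $b\le\theta\lambda u_0/12$. Then Algorithm 1 makes $KT=O(\ell^9v/w)$ oracle calls, and with probability at least $1-\delta$,*
$$\mathcal E(\hat\pi)\le2\,\mathsf U(u)+\varepsilon/2 .$$

The Lipschitz constant enters only through $\ell$. The proof shows that $\hat\pi$ is extremely close to an exact equilibrium of the last penalized game, and the value of $L$ only determines how close it needs to be. The number of states does not appear at all. It enters later through the ratio $v/w$.

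## 5 Action-Value Estimation from Episodes

### 5.1 Dataset Collection

Some states are hard to reach, so their action values are noisy and they need a larger penalty. This is affordable if no policy visits such states often. The next algorithm finds sampling policies and weights that balance the two effects. It ignores the rewards, so the population policy is arbitrary.

Let $M$ be the least positive integer with $M\ge216^2H^5SA\iota/\varepsilon^2$, where $\iota=\log(4HSAM/\delta)$. Put
$$n_0=AH^3\iota,\qquad\varphi(n)=\begin{cases}H,&n<n_0,\\ \sqrt{n_0/n},&n\ge n_0.\end{cases}$$

> **Algorithm 2 (Exploration).** Initialize $\bar Q\equiv H$ and $\bar V\equiv H$ on $\mathcal Z$, and set all counts to zero. For $m=1,\dots,M$:
>
> 1. Run the probe with a policy $\sigma_m$ that is greedy for $\bar Q$.
> 2. For $h=1,\dots,H$ in this order, let $z=(h,s_h)$ and $a=a_h$. Increase the counts $n(z)$ and $n(z,a)$ by one. With $t=n(z,a)$ and $\alpha_t=\frac{H+1}{H+t}$, update
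> $$\bar Q(z,a)\leftarrow(1-\alpha_t)\bar Q(z,a)+\alpha_t\Big(\bar V(h+1,s_{h+1})+\sqrt{H^3\iota/t}\Big),$$
> $$\bar V(z)\leftarrow\min\Big\{\bar V(z),\ \varphi(n(z))+\max_{a'}\bar Q(z,a')\Big\}.$$
>
> Output $\sigma_1,\dots,\sigma_M$ and the weight system $F=\{z:n(z)<n_0\}$, $u_0=\varepsilon/(8H)$, $u(z)=\max\{\varphi(n(z)),u_0\}$.

### 5.2 Estimation from Trajectories

One episode answers an oracle call $(\pi,c)$. The population plays $\pi$. We draw $m\in[M]$ and $h\in[H]$ uniformly. The probe follows $\sigma_m$ before step $h$, takes a uniformly random action at step $h$, and follows $\pi$ afterwards. Let $G$ be the sum, over steps $h,\dots,H$, of its observed rewards minus the corresponding values of $c$. We return
$$g(z,a)=A\,G\cdot\mathbb 1\{z=(h,s_h),\ a=a_h\}.\tag{2}$$

**Theorem 2.** *Suppose that Assumption 2 holds. With probability at least $1-\delta$ over Algorithm 2, we have $\mathsf U(u)\le\varepsilon/4$, and the estimator (2) satisfies Assumption 3 with*
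$$v=4AH^2,\qquad w=\frac{n_0}{4HM}.$$
*Here $b=0$ under mean-field feedback, and $b=3HL\sqrt{SA/N}$ under $N$-player feedback.*

### 5.3 Estimation with Linear Features

By the theorem of Kiefer and Wolfowitz (1960), there is a distribution $\xi$ on $\mathcal S\times\mathcal A$ such that $\Sigma=\mathbb E_\xi[\phi\phi^\top]$ satisfies $\phi(s,a)^\top\Sigma^{-1}\phi(s,a)\le q$ for all $(s,a)$. We draw $h$ uniformly and $(\tilde s,\tilde a)\sim\xi$, start the probe there, and let it follow $\pi$. Let $G'$ be defined as $G$, but without subtracting $c$ at step $h$. We return zero at the other steps, and at step $h$ we return
$$g((h,s),a)=\phi(s,a)^\top\Sigma^{-1}\phi(\tilde s,\tilde a)\,G'-c((h,s),a).\tag{3}$$

**Proposition 3.** *Take $F=\emptyset$ and $u\equiv u_0=\varepsilon/(4H)$. Then $\mathsf U(u)\le\varepsilon/4$, and the estimator (3) satisfies Assumption 3 with $b=0$, $v=10qH^2$ and $w=\varepsilon^2/(16H^3)$.*

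## 6 Combination of Optimization and Estimation Results

### 6.1 Mean-Field Case

**Corollary 4.** *Under Assumptions 1 and 2 and mean-field feedback, Algorithm 2 followed by Algorithm 1 returns an $\varepsilon$-NE with probability at least $1-2\delta$. The number of episodes is*
$$O\Big(\frac{H^5SA}{\varepsilon^2}\log^9\frac{HSA(1+L)}{\varepsilon\delta}\Big).$$

The reward is an arbitrary monotone Lipschitz function of an $SA$-dimensional distribution, so it cannot be learned everywhere with this many samples. Corollary 4 shows that learning it is unnecessary.

### 6.2 Finite-Population Case

**Corollary 5.** *Under Assumptions 1 and 2 and $N$-player feedback, suppose that $N\ge C\ell^6H^4L^2SA/\varepsilon^2$. With the same number of episodes and with probability at least $1-2\delta$, the output $\hat\pi$ has the following property. If all players use $\hat\pi$, no player can gain more than $2\varepsilon$ by any unilateral deviation.*

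### 6.3 Linear Case

**Corollary 6.** *Under Assumptions 1 and 2 and linear features with resets, Algorithm 1 returns an $\varepsilon$-NE with probability at least $1-\delta$. The number of rollouts is*
$$O\Big(\frac{H^5q}{\varepsilon^2}\log^9\frac{HA(1+L)}{\varepsilon\delta}\Big).$$

## 7 Lower Bound

**Theorem 7.** *Let $S\ge4$, $A\ge2$, $H\ge3$ and $\varepsilon\le1/64$. Suppose that a learner uses $n$ episodes of mean-field feedback and returns an $\varepsilon$-NE with probability at least $9/10$ in every game that satisfies Assumptions 1 and 2. Then*
$$n\ge\frac{H^3SA+\log(1+L/\varepsilon)}{C\varepsilon^2}.$$

The first term is the known single-agent bound (Domingues et al., 2021), for which we include a short proof. The second term comes from the interaction between agents and is a noisy binary search bound.

## 8 Conclusion

For a fixed horizon, the sample complexity of monotone MFGs with unknown dynamics is $\tilde\Theta(SA/\varepsilon^2)$, the same as for MDPs. The strength of the interaction affects only logarithmic factors. The upper bound comes from constant-step policy mirror descent around a slowly moving anchor. The optimal power of $H$, which lies between 3 and 5, remains open. We also do not bound the cumulative exploitability of the policies played during learning.

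---

# Appendix

## A Proof of Theorem 1

The proof has five steps. We define the penalized equilibria, control how they move between stages, derive a drift inequality, show that one stage halves the error, and convert the final error into exploitability.

**Step 1: Define the penalized equilibria.**

For $1\le k\le K$ and $z\notin F$, Lemma 9(a) gives
$$0\le R^k_z\le2\lambda u(z)K\ell=u(z)/2,\qquad\|\nabla R^k_z\|_\infty\le u(z)/4\qquad\text{on }\Delta(\mathcal A).\tag{4}$$
Thus $\|c_t\|_\infty\le1$, and every oracle call is valid.

Let $\mathcal R^k(\pi)=\sum_zd^\pi(z)R^k_z(\pi_z)$ and $\mathcal R^0=0$. The flows of policies in $\Pi_F$ form a polytope. As a function of the flow, $\mathcal R^k$ is a sum of perspectives of continuous convex functions, so it is convex and continuous on this polytope. By Kakutani's theorem, for each $0\le k\le K$ there is $\pi^{*k}\in\Pi_F$, with flow $d^{*k}$, such that
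$$\langle r(d^{*k}),\,d^\pi-d^{*k}\rangle\le\mathcal R^k(\pi)-\mathcal R^k(\pi^{*k})\qquad\text{for all }\pi\in\Pi_F.\tag{5}$$
The set of solutions is compact and has a closed graph as a function of the anchors $\pi^1,\dots,\pi^k$. We may therefore select $\pi^{*k}$ as a Borel function of these anchors.

For a function $f$ on $\mathcal Z\setminus F$, write
$$[f]_k=\sum_{z\notin F}d^{*k}(z)\,u(z)\,f(z).$$
These weights sum to at most $H$. The error of the $k$-th anchor is $E_k=\big[\|\pi^k-\pi^{*(k-1)}\|_1\big]_{k-1}$. In particular, $E_1\le2H$.

**Step 2: Control the movement of the equilibrium.**

Apply (5) at index $k$ with $\pi=\pi^{*(k-1)}$, and at index $k-1$ with $\pi=\pi^{*k}$. The sum of the two left-hand sides is nonnegative by Assumption 1. Hence
$$(\mathcal R^k-\mathcal R^{k-1})(\pi^{*k})\le(\mathcal R^k-\mathcal R^{k-1})(\pi^{*(k-1)}).$$
Dividing by $\lambda$ and using Lemma 9(a), we get
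$$\big[\Psi(\pi^{*k}-\pi^k)\big]_k\le\big[\Psi(\pi^{*(k-1)}-\pi^k)\big]_{k-1}\le\ell E_k.\tag{6}$$

**Step 3: Derive the drift inequality.**

Fix a stage $k$ and condition on the history before it. Write $\pi^*$, $d^*$, $\mathcal R$ and $[\cdot]$ for $\pi^{*k}$, $d^{*k}$, $\mathcal R^k$ and $[\cdot]_k$. Put
$$y_z=\pi^*_z-\pi^k_z,\qquad x_{t,z}=\pi_{t,z}-\pi^k_z,\qquad Y_t=[B(y,x_t)].$$
Let $d_t=d^{\pi_t}$ and $Q_t=Q^{\pi_t}_{r(d_t)-c_t}$.

The map $p\mapsto\langle c_t(z,\cdot),p\rangle$ on $\Delta(\mathcal A)$ is the tangent of $R_z^k$ at $\pi_{t,z}$. For $z\notin F$, its gap to $R^k_z$ at $\pi^*_z$ is a sum of $k$ Bregman divergences, and the last of them is $\lambda u(z)B(y_z,x_{t,z})$. Therefore
$$\langle c_t,d_t\rangle=\mathcal R(\pi_t),\qquad\langle c_t,d^*\rangle\le\mathcal R(\pi^*)-\lambda Y_t .$$
We now use Lemma 8(a), then Assumption 1, and then (5):
$$\begin{aligned}\sum_{z\notin F}d^*(z)\langle Q_t(z,\cdot),y_z-x_{t,z}\rangle&=\langle r(d_t)-c_t,\ d^*-d_t\rangle\\&\ge\langle r(d^*),d^*-d_t\rangle-\mathcal R(\pi^*)+\mathcal R(\pi_t)+\lambda Y_t\\&\ge\lambda Y_t.\end{aligned}\tag{7}$$
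The pairs in $F$ do not contribute to the first line, because $\pi_t$ and $\pi^*$ agree there.

**Step 4: Show that one stage halves the error.**

Let $\rho=[\Psi(y)]+2AH\beta$. Since $x_1=0$, we have $Y_1=[\Psi(y)]\le\rho$. Lemma 9(b) and (c) give
$$\big[\|y-x_t\|_1\big]\le\frac3\theta Y_t+\theta\rho,\qquad\big[\|x_t\|_1+A\beta\big]\le3Y_t+2\rho.\tag{8}$$

For $z\notin F$ we have $\|\eta(z)g_t(z,\cdot)\|_\infty\le1$. So Lemma 9(d) applies on the set $\Delta(\mathcal A)-\pi^k_z$. Let $\mathbb E_t$ denote expectation given the history before the $t$-th call. By Assumption 3, and suppressing $z$,
$$\mathbb E_tB(y,x_{t+1})\le B(y,x_t)-\eta\omega\langle Q_t,y-x_t\rangle+\eta\omega b\|y-x_t\|_1+\eta^2v\omega\big(\|x_t\|_1+A\beta\big).$$
Multiply by $d^*(z)/(\lambda\eta(z)\omega(z))$ and sum over $z\notin F$. Define
$$X_t=\sum_{z\notin F}\frac{d^*(z)\,B(y_z,x_{t,z})}{\lambda\,\eta(z)\,\omega(z)}.$$
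We have $b/\lambda\le\theta u(z)/12$ and $\eta(z)v/\lambda=\theta^2u(z)$. Hence (7) and (8) yield
$$\mathbb E_tX_{t+1}\le X_t-Y_t+\frac\theta{12}\Big(\frac3\theta Y_t+\theta\rho\Big)+\theta^2(3Y_t+2\rho)\le X_t-\frac12Y_t+3\theta^2\rho .$$

Next, $\omega u^2\ge w$ and the choice of $T$ give
$$\frac1{\lambda\eta(z)\omega(z)}=\frac{u(z)\,v}{\theta^2\lambda^2u(z)^2\omega(z)}\le u(z)\,\theta^2T .$$
Thus $X_1\le\theta^2T\rho$. Summing the recursion over $t$ and using $X_{T+1}\ge0$, we obtain
$$\frac1T\sum_{t=1}^T\mathbb EY_t\le8\theta^2\rho .$$
By convexity of the norm, (8) and (6),
$$\mathbb E\,E_{k+1}\le\frac1T\sum_{t=1}^T\mathbb E\big[\|y-x_t\|_1\big]\le25\theta\rho=\frac\rho{2\ell}\le\frac{E_k}2+AH\beta .$$
We remove the conditioning and iterate over $k$. Since $2^{-K}\le\beta$ and $A\ge2$,
$$\mathbb E\,E_{K+1}\le2H\cdot2^{-K}+2AH\beta\le3AH\beta=\delta u_0\varrho,\qquad\text{where }\varrho=\frac\varepsilon{2H(2L+1)}.\tag{9}$$

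**Step 5: Bound the exploitability.**

Now let $\pi^*=\pi^{*K}$, $d^*=d^{*K}$ and $\hat d=d^{\hat\pi}$. By (9) and Markov's inequality, with probability at least $1-\delta$,
$$\sum_zd^*(z)\|\hat\pi_z-\pi^*_z\|_1\le E_{K+1}/u_0\le\varrho .$$
On this event, Lemma 8(b) gives $\|\hat d_h-d^*_h\|_1\le\varrho$ for every $h$. For any flow $d$,
$$\begin{aligned}\langle r(\hat d),d-\hat d\rangle&=\langle r(d^*),d-d^*\rangle+\langle r(\hat d)-r(d^*),d-\hat d\rangle+\langle r(d^*),d^*-\hat d\rangle\\&\le\mathcal E(\pi^*)+2HL\varrho+H\varrho\\&=\mathcal E(\pi^*)+\varepsilon/2 .\end{aligned}$$

It remains to show that $\mathcal E(\pi^*)\le2\mathsf U(u)$. Let $V$ be the optimal value function for the fixed reward $r(d^*)$. Let $V'$ be the optimal value function over $\Pi_F$ when the penalties $R^K_z$ are also subtracted. We claim that $V-V'\le2U$, and we argue backward in $h$.

By (4), we always have $V-V'\le2H$. This settles the case $U(z)=H$, which includes every $z\in F$. Otherwise $z\notin F$, and the penalized agent can play an action $a$ that is optimal for $V$ at $z$. Then
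$$V(z)-V'(z)\le u(z)+\big(P(V-V')\big)(z,a)\le u(z)+2\max_{a'}(PU)(z,a')\le2U(z).$$
This proves the claim. By (5), $\pi^*$ attains the penalized optimum, so
$$\langle r(d^*),d^*\rangle\ge\langle r(d^*),d^*\rangle-\mathcal R^K(\pi^*)=\mathbb E_{\mu_1}V'(1,s)\ge\mathbb E_{\mu_1}V(1,s)-2\mathsf U(u).$$
Thus $\mathcal E(\pi^*)\le2\mathsf U(u)$.

Finally, $K\le2\ell$ and $v/w\ge1$ give $KT=O(\ell^9v/w)$. ∎

## B Proof of Theorem 2

We bound the price by $\bar V$, bound $\bar V$ itself, and then verify the oracle conditions. A superscript $m$ denotes a value at the start of episode $m$, so $m=M+1$ gives the final value. The functions $\bar V^m$ take values in $[0,H]$ and are nonincreasing in $m$.

Suppose that $(z,a)$ was visited in episodes $m_1<\dots<m_t$ before episode $m$, with next time-state pairs $z'_1,\dots,z'_t$. If $t=0$, then $\bar Q^m(z,a)=H$. If $t\ge1$, then with the weights of Lemma 10,
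$$\bar Q^m(z,a)=\sum_{i=1}^t\alpha^i_t\Big(\bar V^{m_i}(z_i')+\sqrt{H^3\iota/i}\Big).\tag{10}$$

**Step 1: Bound the price by $\bar V$.**

For fixed $(z,a)$, the terms $\bar V^{m_i}(z'_i)-(P\bar V^{m_i})(z,a)$ are martingale differences. We set them to zero for visits that do not occur. Each lies conditionally in an interval of length $H$. By the Azuma–Hoeffding inequality and Lemma 10, for fixed $t$,
$$\Pr\Big(\sum_{i=1}^t\alpha_t^i\big(\bar V^{m_i}(z'_i)-(P\bar V^{m_i})(z,a)\big)<-\sqrt{H^3\iota/t}\Big)\le e^{-\iota}.$$
A union bound over $z$, $a$ and $t\le M$ costs probability at most $\delta/4$. Outside this failure event, (10), Lemma 10 and the monotonicity of $\bar V^m$ give
$$\bar Q^m(z,a)\ge(P\bar V^{M+1})(z,a)\qquad\text{for all }m,z,a .$$

Write $n(z)$ for the final count. The value $\bar V^{M+1}(z)$ is the minimum of $H$ and of numbers of the form $\varphi(n^m(z))+\max_a\bar Q^m(z,a)$. Since $\varphi$ is nonincreasing,
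$$\bar V^{M+1}(z)\ge\min\Big\{H,\ \varphi(n(z))+\max_a(P\bar V^{M+1})(z,a)\Big\}.$$
We compare this with (1), using $u(z)\le\varphi(n(z))+u_0$. Backward induction gives $U(h,s)\le\bar V^{M+1}(h,s)+(H-h+1)u_0$. Hence
$$\mathsf U(u)\le\mathbb E_{\mu_1}\bar V^{M+1}(1,s)+\varepsilon/8.\tag{11}$$

**Step 2: Bound $\bar V$.**

Let $(z^m_h,a^m_h)$ be the trajectory in episode $m$, and let $W_h=\sum_{m=1}^M\bar V^m(z^m_h)$, with $W_{H+1}=0$. Since $a^m_h$ is greedy,
$$\bar V^m(z_h^m)\le\varphi\big(n^m(z_h^m)\big)+\bar Q^m(z^m_h,a^m_h).$$
We sum over $m$. By the Cauchy–Schwarz inequality, the first term contributes at most $2SHn_0+2\sqrt{n_0SM}$. The second term has three parts.

- First visits contribute at most $SAH\le SHn_0$.
- In (10), each value $\bar V^m(z^m_{h+1})$ receives a total weight of at most $1+1/H$, by Lemma 10.
- The bonuses in (10) contribute at most $4\sqrt{H^3\iota SAM}=4\sqrt{n_0SM}$.

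Therefore $W_h\le(1+1/H)W_{h+1}+3SHn_0+6\sqrt{n_0SM}$, which gives
$$W_1\le9SH^2n_0+17H\sqrt{n_0SM}.$$
By the Azuma–Hoeffding inequality, with probability at least $1-\delta/4$,
$$M\,\mathbb E_{\mu_1}\bar V^{M+1}(1,s)\le\sum_{m=1}^M\mathbb E_{\mu_1}\bar V^m(1,s)\le W_1+H\sqrt{M\iota}.$$
Let $x=H^2Sn_0/M$, so that $x\le(\varepsilon/216)^2$. Then $\mathbb E_{\mu_1}\bar V^{M+1}(1,s)\le9x+18\sqrt x\le\varepsilon/8$. By (11), $\mathsf U(u)\le\varepsilon/4$.

**Step 3: Verify the oracle conditions.**

Let $\nu(z)=\frac1M\sum_md^{\sigma_m}(z)$. A Bernoulli variable $I$ with mean $p$ satisfies $\mathbb Ee^I\le e^{(e-1)p}$. Applying this to each episode gives $\mathbb E\exp\big(n(z)-(e-1)M\nu(z)\big)\le1$. So with probability at least $1-\delta/4$,
$$n(z)\le(e-1)M\nu(z)+\iota\qquad\text{for all }z .$$
For $z\notin F$ we have $n(z)\ge n_0\ge2\iota$, and hence $\nu(z)\ge n(z)/(4M)$.

The estimator (2) selects $z$ with probability $\omega(z)=\nu(z)/H$. This probability does not depend on $(\pi,c)$. For $z\notin F$,
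$$\omega(z)u(z)^2\ge\frac{n(z)}{4HM}\cdot\frac{n_0}{n(z)}=w .$$
Since $|G|\le2H$ and the action is uniform, we have $|g(z,a)|\le2AH\le v$ and $\mathbb Eg(z,a)^2\le4AH^2\omega(z)$.

Under mean-field feedback, $\mathbb Eg(z,a)=\omega(z)Q^\pi_{r(d^\pi)-c}(z,a)$, so $b=0$. Under $N$-player feedback, let $\tilde d_h$ be the empirical distribution of the other $N-1$ agents. It is independent of the trajectory of the probe, and
$$\|\hat d_h-d^\pi_h\|_1\le\frac2N+\|\tilde d_h-d_h^\pi\|_1,\qquad\frac2N+\mathbb E\|\tilde d_h-d^\pi_h\|_1\le\frac2N+\sqrt{\frac{SA}{N-1}}\le3\sqrt{\frac{SA}N}.\tag{12}$$
By Assumption 2, the bias is at most $3L\sqrt{SA/N}$ per step. This gives the stated value of $b$. ∎

## C Proofs of Proposition 3 and Corollaries 4–6

**Proof of Proposition 3.** Equation (1) gives $\mathsf U(u)\le Hu_0=\varepsilon/4$. Take $\omega\equiv1/H$, so that $\omega u^2=w$.

Given $(h,\tilde s,\tilde a)$, the mean of $G'$ is $Q^\pi_{r(d^\pi)-c}+c$ evaluated at that triple. This is a reward plus an expected next-step value, so it is linear in $\phi(\tilde s,\tilde a)$. Hence (3) has mean $\omega Q^\pi_{r(d^\pi)-c}$.

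The factor $\phi(s,a)^\top\Sigma^{-1}\phi(\tilde s,\tilde a)$ has absolute value at most $q$. Its second moment under $\xi$ is $\phi(s,a)^\top\Sigma^{-1}\phi(s,a)\le q$. Since $|G'|\le2H$, we get $|g|\le2Hq+1\le v$ and $\mathbb Eg^2\le\omega(8H^2q+2)\le v\omega$. ∎

**Proof of Corollary 4.** Condition on the event of Theorem 2 and apply Theorem 1. This gives $\mathcal E(\hat\pi)\le\varepsilon$. We have $v/w=16M/\iota=O(H^5SA/\varepsilon^2)$. The total number of episodes is therefore $M+KT=O\big((\iota+\ell^9)H^5SA/\varepsilon^2\big)$. ∎

**Proof of Corollary 5.** Since $\theta\lambda u_0/12\ge\varepsilon/(C\ell^3H)$, the condition on $N$ ensures that $b\le\theta\lambda u_0/12$. As before, $\mathcal E(\hat\pi)\le\varepsilon$.

Suppose that one player uses an arbitrary strategy, which may depend on the histories of all players. The other players are unaffected, and the first inequality in (12) holds pathwise. So the payoff of this player differs by at most $b$ from its payoff under the fixed reward $r(d^{\hat\pi})$. Under that fixed reward, no strategy does better than the best Markov policy. The gain from deviating is thus at most $\varepsilon+2b\le2\varepsilon$. ∎

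**Proof of Corollary 6.** Apply Theorem 1 and Proposition 3, with $v/w=160qH^5/\varepsilon^2$. ∎

## D Proof of Theorem 7

We prove the two terms separately.

**Step 1: The term $H^3SA/\varepsilon^2$.**

Let $H'=\lfloor(H-1)/2\rfloor\ge H/4$ and $\gamma=8\varepsilon/H'\le1/8$. The game has a waiting state, $S-3$ decision states, and two absorbing states called good and bad.

The agent starts in the waiting state. Regardless of its actions, it arrives at a uniformly random decision state at a uniformly random step in $\{2,\dots,H'+1\}$. There are thus $m=H'(S-3)$ equally likely decision pairs $z$. From $z$, action $a$ leads to the good state with probability $\frac12+\gamma\mathbb 1\{a=a^*(z)\}$, and otherwise to the bad state. The reward is 1 in the good state during the last $H'$ steps, and 0 elsewhere. It does not depend on the population, so both assumptions hold. Moreover,
$$\mathcal E(\pi)=\frac{8\varepsilon}m\sum_z\big(1-\pi_z(a^*(z))\big).$$

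Draw the actions $a^*(z)$ independently and uniformly. Fix $z$ and the values of $a^*$ at the other pairs. Let $\mathbb P_a$ be the law of the data when $a^*(z)=a$, and let $\mathbb P_0$ be the law when no action is favored at $z$. Then $\mathrm{KL}(\mathbb P_0\|\mathbb P_a)\le4\gamma^2\,\mathbb E_0n(z,a)$, where $n(z,a)$ is the number of visits to $(z,a)$. Also $\sum_a\mathbb E_0n(z,a)=n/m$. Pinsker's and Jensen's inequalities give
$$\frac1A\sum_a\mathbb E_a\hat\pi_z(a)\le\frac1A+\sqrt{\frac{2\gamma^2n}{mA}} .$$
If $n\le mA/(32\gamma^2)$, the right-hand side is at most $3/4$, so $\mathbb E\,\mathcal E(\hat\pi)\ge2\varepsilon$. Since $\mathcal E\le8\varepsilon$, the learner then fails with probability at least $1/7$, a contradiction. Hence $n>mA/(32\gamma^2)\ge H^3SA/(C\varepsilon^2)$.

**Step 2: The term $\log(1+L/\varepsilon)/\varepsilon^2$.**

By Step 1, we may assume that $L\ge1024\varepsilon$. Let $\gamma=8\varepsilon$. Choose $J=\lfloor L/(32\varepsilon)\rfloor$ disjoint open intervals $I_j\subset[1/4,3/4]$, each of length $2\gamma/L$. Let $f_j$ be the continuous function that equals $\gamma$ to the left of $I_j$, equals $-\gamma$ to its right, and is linear on $I_j$.

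Let $x$ be the fraction of the population that takes action 1 at step 1. In game $j$, the rewards at step 1 are Bernoulli, with mean $\frac12+f_j(x)$ for action 1 and mean $\frac12$ for the other actions. All later rewards are zero, and the transitions do not depend on $j$. Since $f_j$ is nonincreasing and $L$-Lipschitz, both assumptions hold.

A policy with $x\notin I_j$ has exploitability at least $\gamma/4=2\varepsilon$ in game $j$. So an $\varepsilon$-NE identifies $j$. The KL divergence from the data law in game $j$ to the data law with all step-1 means equal to $\frac12$ is at most $4\gamma^2n$. Fano's inequality gives
$$\tfrac9{10}\log J\le4\gamma^2n+\log2 .$$
Since $J\ge32$ and $J\ge L/(64\varepsilon)$, we obtain $n\ge\log(1+L/\varepsilon)/(C\varepsilon^2)$. ∎

## E Technical Lemmas

**Lemma 8.** *For all policies $\pi,\pi'$, arrays $f$ and steps $h$:*

(a) $\langle f,d^{\pi'}-d^\pi\rangle=\sum_zd^{\pi'}(z)\langle Q^\pi_f(z,\cdot),\pi'_z-\pi_z\rangle$;

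(b) $\|d^\pi_h-d^{\pi'}_h\|_1\le\sum_zd^{\pi'}(z)\|\pi_z-\pi'_z\|_1$.

*Proof.* Part (a) is the performance difference identity. With $V(z)=\langle Q^\pi_f(z,\cdot),\pi_z\rangle$, we have $f=Q^\pi_f-PV$. Sum this against $d^{\pi'}$ and use $\mathbb E_{\mu_1}V(1,s)=\langle f,d^\pi\rangle$.

For (b), applying a Markov kernel does not increase $\ell_1$ distance. Hence
$$\|d^\pi_h-d^{\pi'}_h\|_1\le\|d^\pi_{h-1}-d^{\pi'}_{h-1}\|_1+\sum_sd^{\pi'}(h,s)\|\pi_{(h,s)}-\pi'_{(h,s)}\|_1 ,$$
where the first term on the right is absent for $h=1$. Iterating gives the claim. ∎

**Lemma 9.** *Let $x,y\in[-1,1]^A$ and $\theta\in(0,1]$.*

(a) $\|\nabla\Psi(x)\|_\infty\le\ell$ *and* $\max\{0,\|x\|_1-A\beta\}\le\Psi(x)\le\ell\|x\|_1$.

(b) $\|x-y\|_1\le\frac3\theta B(y,x)+\theta\big(\Psi(y)+2A\beta\big)$.

(c) $\|x\|_1+A\beta\le3B(y,x)+2\big(\Psi(y)+2A\beta\big)$.

(d) *Let $\mathcal C$ be a compact convex set that contains $y$, let $\|g\|_\infty\le1$, and let $x^+$ maximize $\langle g,\cdot\rangle-B(\cdot,x)$ over $\mathcal C$. Then*
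$$B(y,x^+)\le B(y,x)-\langle g,y-x\rangle+\sum_a(|x_a|+\beta)g_a^2 .$$

*Proof.* We have $\psi(0)=0$, $\psi'(x)=\operatorname{arsinh}(x/\beta)$ and $\psi''(x)=(x^2+\beta^2)^{-1/2}$. The convex conjugate is $\psi^*(t)=\beta(\cosh t-1)$.

(a) The upper bounds follow from $|\psi'|\le\ell$ on $[-1,1]$. The Fenchel–Young inequality at $t=0$ and $t=\pm1$ gives $\psi(x)\ge0$ and $\psi(x)\ge|x|-\beta$.

(b) It suffices to treat one coordinate. Let $D=|x-y|$. Between $x$ and $y$ we have $\psi''\ge1/(|y|+\beta+D)$, so $D^2\le2B(y,x)(|y|+\beta+D)$. Therefore
$$D\le2B(y,x)+\sqrt{2B(y,x)(|y|+\beta)}\le\Big(2+\frac1{2\theta}\Big)B(y,x)+\theta(|y|+\beta).$$
By (a), $|y|+\beta\le\psi(y)+2\beta$.

(c) Use $\|x\|_1\le\|y\|_1+\|x-y\|_1$, then (a), and then (b) with $\theta=1$.

(d) Define $\tilde x$ by $\nabla\Psi(\tilde x)=\nabla\Psi(x)+g$. Then $x^+$ minimizes $B(\cdot,\tilde x)$ over $\mathcal C$. The Pythagorean inequality for Bregman projections and the three-point identity give
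$$B(y,x^+)\le B(y,\tilde x)=B(y,x)-\langle g,y-x\rangle+B(x,\tilde x).$$
Let $t=\psi'(x_a)$. The contribution of coordinate $a$ to $B(x,\tilde x)$ is
$$\psi^*(t+g_a)-\psi^*(t)-g_a(\psi^*)'(t)\le\beta\cosh t\,\big(e^{|g_a|}-1-|g_a|\big)\le(|x_a|+\beta)g_a^2,$$
because $\beta\cosh t=\sqrt{x_a^2+\beta^2}$ and $|g_a|\le1$. ∎

**Lemma 10 (Jin et al., 2018, Section 4 and Lemma 4.1).** *Let $\alpha_t=\frac{H+1}{H+t}$ and $\alpha^i_t=\alpha_i\prod_{j=i+1}^t(1-\alpha_j)$. For all $t\ge1$,*
$$\sum_{i=1}^t\alpha^i_t=1,\qquad\frac1{\sqrt t}\le\sum_{i=1}^t\frac{\alpha^i_t}{\sqrt i}\le\frac2{\sqrt t},\qquad\sum_{i=1}^t(\alpha_t^i)^2\le\frac{2H}t .$$
*For all $i\ge1$, we have $\sum_{t\ge i}\alpha^i_t=1+1/H$.*
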